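\documentclass[12pt,a4paper]{article}

\usepackage[fleqn,reqno]{amsmath}
\usepackage{amssymb,amsthm}

\DeclareMathOperator{\Arg}{Arg}
\newcommand{\dee}{{\mathrm d}}
\newcommand{\imag}{{\mathrm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}

\title{The symplectic invariant of the\\ spherical pendulum to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The semi-global symplectic invariant of the focus-focus point of the spherical pendulum is a power series in two variables, which Dullin computed up to degree four. We determine the whole series: we give a finite formula for every coefficient, the sign of every coefficient, and the exact set of absolute convergence. We prove that the rescaled Birkhoff normal form and the complex nome have integer coefficients. We also answer Dullin's question about the inverse of the complex nome: it is given by theta functions and one cubic equation, and the cubic cannot be avoided. The results on signs and convergence, and a closed form in theta functions, extend to the Lagrange top at every spin for which the upright position is a focus-focus point.
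\end{abstract}

\section{Introduction}

The upright position of the spherical pendulum is the standard example of a focus-focus point. The motion has long been known in terms of elliptic functions \cite{Hermite}, and the global geometry is described in \cite{CB}. The symplectic classification near the singular fibre is due to V\~u Ng\d{o}c \cite{VN}. Let $(j_1,j_2)$ be Eliasson's momentum map at a simple focus-focus point, where $j_2$ generates the circle action. Put $\hat j=j_1+\imag j_2$ and let $I_1$ be the non-trivial action. Then
\begin{equation}\label{VN}
 2\pi I_1+\Re(\hat j\ln\hat j-\hat j)
\end{equation}
extends smoothly to $\hat j=0$, once multiples of $2\pi j_2$ are chosen consistently. Its Taylor series $S$, without the constant term, classifies the Liouville foliation near the singular fibre.

Dullin \cite{Dullin} computed $S$ for the spherical pendulum up to degree four, and up to degree eight on the line $j_2=0$. Low order terms are also known for the spin-oscillator \cite{PV,ADH1}, for coupled angular momenta \cite{LP,ADH2} and for the champagne bottle \cite{Christov}. For the spherical pendulum we know of nothing beyond \cite{Dullin}, whose expansion is the one quoted in the recent paper \cite{Christov}. Dullin suggested that the Birkhoff normal form and $S$ both acquire integer coefficients when the momenta are scaled by $32$. As the main open question he asked whether the inverse of the complex nome $\hat q=\hat j\exp(-\partial_1S+\imag\partial_2S)$ can be written with theta functions.

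In this article we find all of $S$ (Theorem~\ref{main}). The coefficient of $j_1^mj_2^{2n}$ is an explicit finite sum, and for $m+2n\ge2$ it has the sign $(-1)^m$. The series converges absolutely exactly on a set whose boundary is given by elementary functions and comes from the relative equilibria. Its sum continues analytically to the whole interior of the image of the energy-momentum map. The suggested integrality holds for the normal form (Theorem~\ref{BNF}). For $S$ it fails under every rational rescaling, but it holds for $\hat q$. The question about theta functions is settled in Theorems~\ref{nome} and~\ref{cubic}, and the Lagrange top is treated in Theorem~\ref{top}.

The proofs rest on two facts. First, in the three parameter family of the Lagrange top the Legendre transform of the action is a derivative of the normal form, and is a single quotient of theta functions. For the planar pendulum this reduces to formulas of Garrido and Gallavotti \cite{GG} and Dullin \cite{Dullin}; it is also an analogue of Matone's relation in gauge theory \cite{Matone}. Second, in a coordinate adapted to the separatrix the normal form obeys a recursion with positive coefficients. This argument is modelled on the tree decompositions of Bousquet-M\'elou and Courtiel \cite{BC}. For $j_2=0$ the alternating signs were observed in \cite{GG}, and in that case they can also be deduced from \cite{BE}, see section~\ref{pendulum}.

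\section{Action Integrals}

We use the dimensionless units of \cite{Dullin}. Let $\theta$ be the angle from the upward vertical, and consider the reduced Hamiltonian
\begin{equation}\label{Ham}
 \frac12p_\theta^2+V,\qquad V=\frac{a^2}{8z}+\frac{b^2}{8(1-z)}-2z,\qquad z=\sin^2\frac\theta2 .
\end{equation}
The spherical pendulum is the case $a=b=j_2$. Independent $a,b\in\R$ describe the Lagrange top. Since $V$ is convex in $(z,a,b)$, the function $h_0(a,b)=\inf_{0<z<1}V$ is convex and hence continuous. At energy $h>h_0$ the velocity $w=\dot z$ satisfies $w^2=Q(z)$, where
\[
 Q=z(1-z)(2h+4z)-\frac{a^2}4(1-z)-\frac{b^2}4z=4(z-z_0)(z-z_1)(z_2-z).
\]
Here $z_0\le0\le z_1<z_2\le1$ and $z_0+z_1+z_2=1-h/2$.

Let $\beta$ be the real cycle over $[z_1,z_2]$, oriented by time. Let $\alpha$ go once counterclockwise around $[z_0,z_1]$ in $\C\setminus[z_2,\infty)$, on the sheet with $w>0$ on $(z_1,z_2)$. The action and the imaginary action are
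\[
 I_1=\frac1{2\pi}\oint_\beta\lambda,\qquad J=\frac1{\pi\imag}\oint_\alpha\lambda,\qquad
 \lambda=p_\theta\,\dee\theta=\frac{w\,\dee z}{z(1-z)} .
\]
On $\{h>h_0\}$ the function $I_1$ is continuous and positive, and $J$ is real analytic. At $h=a=b=0$ we have $2\pi I_1=8$. Collapsing $\alpha$ onto the real axis gives
\begin{align}
 J&=-\frac2\pi\,\mathrm{p.v.}\!\int_{z_0}^{z_1}\frac{\sqrt{-Q}}{z(1-z)}\,\dee z,\label{pv}\\
 \frac1\Omega:=\frac{\partial J}{\partial h}&=\frac{2K(k)}{\pi\sqrt{z_2-z_0}},\qquad 1-k^2=\frac{z_2-z_1}{z_2-z_0},\label{Om}
\end{align}
where $K$ is the complete elliptic integral of the first kind. In particular
\begin{equation}\label{bounds}
 z_2-z_1\le\Omega^2\le z_2-z_0\le2+h/2 .
\end{equation}

\begin{lem}\label{range}
The map $(h,a,b)\mapsto(J,a,b)$ is an analytic diffeomorphism of $\{h>h_0\}$ onto a set $\cU=\{(j_1,a,b):j_1>-\rho(a,b)\}$. The function $\rho$ is continuous, depends only on $|a|$ and $|b|$, and decreases in each of them, strictly where $ab\ne0$. On the diagonal, $\rho(j):=\rho(j,j)$ is given by $\rho(0)=8/\pi$ and
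\begin{equation}\label{rho}
 \pi\rho(j)=\frac{4\sigma}r-j\ln\frac{(\sigma+1)(\sigma+2)}{(\sigma-1)(2-\sigma)},\qquad
 j=\frac{1-r^4}r,\quad\sigma=\sqrt{1+3r^4},
\end{equation}
where $0<r<1$.
\end{lem}

\begin{proof}
By \eqref{bounds}, $J$ increases to $+\infty$ with $h$. Convexity of $V$ makes $z_2-z_1$ a concave function of $h$. Hence $z_2-z_1\ge c(h-h_0)$ for $h\le h_0+1$, with $c>0$ locally uniform in $(a,b)$. Thus $\partial J/\partial h=O((h-h_0)^{-1/2})$, and $\rho=-\lim_{h\downarrow h_0}J$ is finite and continuous.

Let $a,b>0$ and $h=h_0$. Then $z_1=z_2$ is the non-degenerate minimum of $V$. Define $0<A<C<B$ by $A^2=-z_0$, $C^2=z_1-z_0$, $B^2=1-z_0$. Evaluating $Q$ at $0$ and $1$ gives $a=4A(C^2-A^2)$ and $b=4B(B^2-C^2)$. With $z=z_0+x^2$, formula \eqref{pv} becomes
\begin{align*}
 \pi\rho&=8\,\mathrm{p.v.}\!\int_0^Cx^2\Big(\frac{z_1}{x^2-A^2}+\frac{1-z_1}{x^2-B^2}\Big)\dee x\\
 &=8C-a\ln\frac{C+A}{C-A}-b\ln\frac{B+C}{B-C}.
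\end{align*}
In the differential of this expression the terms with $\dee A,\dee B,\dee C$ cancel, because $B^2-A^2=1$. So
\[
 \pi\,\dee\rho=-\ln\frac{C+A}{C-A}\,\dee a-\ln\frac{B+C}{B-C}\,\dee b,
\]
which gives the monotonicity. For $a=b$ put $r=B-A$. Then $2rA=1-r^2$, $2rB=1+r^2$ and $2rC=\sigma$, and \eqref{rho} follows. The limit $r\to1$ gives $\rho(0)$.
\end{proof}

We write the inverse map as $h=H(j_1,a,b)$, so that $\Omega=\partial H/\partial j_1$. By \cite[Theorem 7]{Dullin}, $H(j_1,j_2,j_2)$ is the Birkhoff normal form of the spherical pendulum, and $(j_1,j_2)$ is Eliasson's momentum map. From now on $(j_1,a,b)$ are the independent variables, and $\hat j=j_1+\imag a$.

If $a=0$ and $z_0<z_1$, then \eqref{pv} shows that either $z_1=0$ and $j_1>0$, or $z_0=0$ and $j_1<0$. Therefore $\hat j=0$ exactly when $z_0=z_1=0$. This is the segment
\begin{equation}\label{segment}
 j_1=a=0,\quad|b|<4,\qquad\text{on which}\quad h=b^2/8,\quad\Omega=\sqrt{1-b^2/16}.
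\end{equation}
Finally, define a continuous function $\Sigma$ on $\cU$, with $\Sigma(0)=0$, by
\begin{equation}\label{Sigma}
 2\pi I_1=8-\pi|a|-\pi|b|+a\Arg\hat j-j_1\ln|\hat j|+j_1+\Sigma(j_1,a,b).
\end{equation}
Here $\Arg$ is the principal argument. The invariant of the spherical pendulum, normalised as in \cite[Theorem 8]{Dullin}, is $S(j_1,j_2)=\Sigma(j_1,j_2,j_2)$.

\section{Theta Functions}

Theta functions have nome $q=e^{\imag\pi\tau}$ and are normalised as in \cite{WW}, where the classical identities used below can be found. An omitted argument is zero. For $0<q<1$, real $\phi$ and $|\psi|<\pi$ let
\[
 \Theta=\frac{\vartheta_3(\phi/2)\,\vartheta_2(\psi/2)}
 {\vartheta_1'\sqrt{\vartheta_4\big(\frac{\phi+\psi}2\big)\,\vartheta_4\big(\frac{\phi-\psi}2\big)}}>0 .
\]
Put $F(s)=-(\ln\vartheta_2)''(s/2)$. The product formula for a difference of two values of $\wp$, and the Fourier series of $\ln\vartheta_2$ and $\ln\vartheta_3$, give
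\begin{equation}\label{Fourier}
\begin{aligned}
 \Theta^{-2}&=F(\psi)-F(\pi\tau+\phi)\\
 &=\frac1{\cos^2(\psi/2)}+8\sum_{n\ge1}(-1)^nn\,\frac{q^n\cos n\phi-q^{2n}\cos n\psi}{1-q^{2n}} .
\end{aligned}
\end{equation}
Hence $\Theta$ is real analytic in $\psi$ and $\xi=qe^{\imag\phi}$ on the whole disc $|\xi|<1$, and
\begin{equation}\label{first}
 \Theta=\cos(\psi/2)+2(\xi+\bar\xi)\cos^3(\psi/2)+O(|\xi|^2).
\end{equation}
Derivatives with respect to a complex variable are taken with its conjugate fixed. Let $\cE=j_1\partial_{j_1}+a\partial_a+b\partial_b$.

\begin{theo}\label{theta}
The function $\Sigma$ is real analytic on all of $\cU$. There are global real analytic coordinates $(\xi,\psi)$ on $\cU$ in which
\begin{gather}
 \Omega=\Theta,\qquad\hat j=16\,\xi\frac{\partial\Theta}{\partial\xi},\qquad b=-8\frac{\partial\Theta}{\partial\psi},\label{param}\\
 \dee\Sigma=\Re\big(\ln(\hat j/\xi)\,\dee\hat j\big)+\psi\,\dee b,\label{dSigma}\\
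 (1-\cE)\Sigma=8\Omega-8-j_1 .\label{Euler}
\end{gather}
In particular $\Sigma=8\Theta-8-j_1+\Re\big(\hat j\ln(\hat j/\xi)\big)+b\psi$.
\end{theo}

\begin{proof}
First let $\hat j\ne0$, so that the curve $w^2=Q$ is non-singular. In terms of complex time $t$ we have
\begin{equation}\label{wp}
 z=\tfrac13(1-h/2)-\wp(t),
\end{equation}
with periods $T=\oint_\beta\dee z/w$ and $\oint_\alpha\dee z/w=\pi\imag/\Omega$. In the variable $s=\pi+2\imag\Omega t$ the periods are $2\pi$ and $2\pi\tau$, where $q=e^{-\Omega T}$. Moreover $z=\Omega^2F(s)+\text{const}$ and $w=2\imag\Omega z'(s)$. Along the rectangular path with corners $\pi,0,\pi\tau,\pi\tau+\pi,\pi$ the function $z$ decreases through the values $+\infty,z_2,z_1,z_0,-\infty$. So there are unique $\phi\in\R/2\pi\Z$ and $\psi\in(-\pi,\pi)$ with
\begin{equation}\label{points}
 (z,z')(\pi\tau+\phi)=\Big(0,-\frac a{4\Omega}\Big),\qquad(z,z')(\psi)=\Big(1,\frac b{4\Omega}\Big).
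\end{equation}
They depend analytically on the parameters, being Abel images of points of a non-singular curve. The sign of $\psi$ is that of $b$. If $\pm a>0$ we may take $\pm\phi\in(0,\pi)$. If $a=0$, then $\phi=0$ for $j_1>0$ and $\phi=\pi$ for $j_1<0$. Thus $\hat j/\xi$ is never negative, and its principal logarithm is analytic.

The relation $z(\psi)-z(\pi\tau+\phi)=1$ and \eqref{Fourier} give $\Omega=\Theta$. Hence $z(s)=\Theta^2(F(s)-F(\pi\tau+\phi))$. From this function we recover $a$, $b$, the roots $z_i$ and $h$ as analytic functions of $(q,\phi,\psi)$. These three quantities are therefore coordinates.

Now let $a,b>0$. We have $\partial_{j_1}(2\pi I_1)=\Omega T=-\ln q$. The differentials
\[
 \partial_a\lambda=\Big(\partial_aH-\frac a{4z}\Big)\frac{\dee s}{2\imag\Omega},\qquad
 \partial_b\lambda=\Big(\partial_bH-\frac b{4(1-z)}\Big)\frac{\dee s}{2\imag\Omega}
\]
have zero $\alpha$-period, because $j_1$ is held fixed. By \eqref{points} they have simple poles with residues $\pm1/(2\imag)$, at $\pi\tau\pm\phi$ and at $\pm\psi$ respectively. Integrate $s\,\partial_a\lambda$ around the period rectangle with lower left corner $\pi\tau/2$. The horizontal sides together contribute zero, and the vertical sides contribute $2\pi\oint_\beta\partial_a\lambda$. The poles inside are $\pi\tau+\phi$ and $\pi\tau+2\pi-\phi$, so the integral equals $2\pi(\phi-\pi)$. The same computation applies to $b$, and we obtain
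\begin{equation}\label{dI}
 2\pi\,\dee I_1=-\ln q\,\dee j_1+(\phi-\pi)\,\dee a+(\psi-\pi)\,\dee b .
\end{equation}
This is \eqref{dSigma}. Next, differentiation at fixed $z$ gives
\[
 (1-\cE)\lambda=(4z+2H-\cE H)\,\frac{\dee z}w .
\]
The $\alpha$-period of this form is $\pi\imag(1-\cE)j_1=0$. Legendre's relation
\[
 \oint_\alpha\frac{\dee z}w\oint_\beta\frac{z\,\dee z}w-\oint_\beta\frac{\dee z}w\oint_\alpha\frac{z\,\dee z}w=2\pi\imag
\]
then shows that its $\beta$-period is $(1-\cE)2\pi I_1=8\Omega$. This is \eqref{Euler}. Differentiating it and using \eqref{dI} we find
\begin{equation}\label{dOm}
 8\,\dee\Omega=j_1\frac{\dee q}q-a\,\dee\phi-b\,\dee\psi,
\end{equation}
and \eqref{param} follows. By the symmetries $a\to-a$ and $b\to-b$, all three formulas hold for $ab\ne0$. By continuity \eqref{param} holds for $\hat j\ne0$.

As we approach a point of the segment \eqref{segment}, $T\to\infty$ and so $\xi\to0$. Then \eqref{Fourier} gives $\psi\to2\arcsin(b/4)$. By \eqref{first}, the map $(\xi,\psi)\mapsto(\hat j,b)$ in \eqref{param} is a local analytic diffeomorphism at $\xi=0$. Therefore $\xi$, $\psi$ and $\ln(\hat j/\xi)$ extend analytically across the segment, on which
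\begin{equation}\label{linear}
 \hat j/\xi=32(1-b^2/16)^{3/2},\qquad\psi=2\arcsin(b/4).
\end{equation}
So the right side of \eqref{dSigma} is an analytic form on $\cU$. It is the differential of the continuous function $\Sigma$ off the planes $ab=0$. Hence $\Sigma$ is analytic, and the formulas hold everywhere.
\end{proof}

\section{Non-linear Normal Form}

Equation \eqref{Euler} reduces the computation of $\Sigma$ to that of $H$. We introduce
\[
 x=-\frac h{32},\qquad y=-\frac{j_1}{32},\qquad\mu=\Big(\frac a{32}\Big)^2,\qquad\nu=\Big(\frac b{32}\Big)^2,
\]
and write $h=H(j_1,a,b)$ near the origin as $x=y-N(y,\mu,\nu)$. Square brackets denote the extraction of a coefficient.

\begin{lem}\label{positive}
The Taylor coefficients of $N$ are non-negative integers. The coefficient of $\mu^n$ is positive for $n\ge1$. In $G:=\partial N/\partial y=1-\Omega$ every non-constant monomial in $y,\mu,\nu$ has a positive coefficient.
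\end{lem}

\begin{proof}
The function $z=4u/(1+u)^2$ maps the unit disc conformally onto $\C\setminus[1,\infty)$. For small $h,a,b$ we represent $\alpha$ by the circle $|u|=1/2$, and we define $P$ near this circle by $w=(2z-16P)\sqrt{1-z}$. Then $P$ is analytic in $u,y,\mu,\nu$ and vanishes at $y=\mu=\nu=0$. Since $\lambda=(2z-16P)\,\dee u/u$, the constant term of the Laurent series of $P$ is $[u^0]P=y$. The equation $w^2=Q$ becomes
\begin{equation}\label{PR}
 P=x+R,\qquad R=(u^{-1}+2+u)(P^2+\mu)+4\nu\Big(\frac{1+u}{1-u}\Big)^2 .
\end{equation}
Taking constant terms and eliminating $x$ gives
\[
 N=[u^0]R,\qquad P=y+R-[u^0]R .
\]
The second equation determines $P$ recursively in the degree in $(y,\mu,\nu)$. The subtraction merely deletes the terms free of $u$. So $P$, $R$ and $N$ have non-negative integer coefficients.

Let $P_1=[u^1]P$, and let $\succeq$ denote coefficientwise inequality. Keeping only a few terms of $R$, and using $[u^{-1}]P\succeq\mu$, we get
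\[
 P_1\succeq y^2+\mu+\nu+yP_1+P_1^2,\qquad N\succeq y^2+\mu+(y+\mu)P_1 .
\]
By induction the first inequality shows that $P_1$ contains every monomial except $1$ and $y$. The second then gives the remaining claims.
\end{proof}

For the spherical pendulum the coefficients can be written down. Let
\begin{gather*}
 \Phi(x,\mu)=\sum_{m+2n\ge2}c_{m,n}\,x^m\mu^n,\\
 c_{m,n}=\frac{(2m+2n-2)!\,(2m+6n-2)!}{m!\,(2n)!\,(m+n-1)!\,(m+2n-1)!\,(m+3n-1)!}.
\end{gather*}

\begin{theo}\label{BNF}
The Birkhoff normal form of the spherical pendulum is
\[
 H=j_1+32\sum_{m+2n\ge2}(-1)^mN_{m,n}\Big(\frac{j_1}{32}\Big)^m\Big(\frac{j_2}{32}\Big)^{2n},
\]
where the $N_{m,n}$ are positive integers, given by
\begin{equation}\label{Nmn}
 N_{m,n}=\sum_{r=1}^{m+2n-1}\frac{(-1)^{r-1}}r\binom{m+r-1}m\,[x^{m+r-1}\mu^n]\,\Phi^r .
\end{equation}
\end{theo}

\begin{proof}
We have $N_{m,n}=[y^m\mu^n]N(y,\mu,\mu)$, which is a positive integer by Lemma~\ref{positive}. For $\nu=\mu$ equation \eqref{PR} reads $P=x+4\mu/(z(1-z))+4P^2/z$. Its small solution is the Catalan series
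\[
 P=\sum_{r\ge1}\frac{(2r-2)!}{r!\,(r-1)!}\Big(\frac4z\Big)^{r-1}\Big(x+\frac{4\mu}{z(1-z)}\Big)^r .
\]
We integrate termwise against $\dee u/u=\dee z/(z\sqrt{1-z})$. The coefficient of $x^m\mu^n$ in $y$ is then
\[
 \frac{(2m+2n-2)!}{m!\,n!\,(m+n-1)!}\;4^{m+2n-1}\,[z^{m+2n-1}](1-z)^{-n-1/2}=c_{m,n}.
\]
Thus $y=x+\Phi(x,\mu)$, and Lagrange inversion gives
\[
 y-x=\sum_{r\ge1}\frac{(-1)^{r-1}}{r!}\,\partial_y^{r-1}\Phi(y,\mu)^r .
\]
If $\mu$ has weight two, all terms of $\Phi^r$ have weight at least $2r$. So only $r\le m+2n-1$ contributes to $N_{m,n}$.
\end{proof}

The values of $N_{m,n}$ up to degree seven are
\[
\begin{array}{c|rrrrrrrr}
 n\backslash m&0&1&2&3&4&5&6&7\\\hline
 0&&&2&4&20&132&1008&8432\\
 1&6&36&408&4920&60480&749616\\
 2&132&3252&71280&1462800\\
 3&11808&541392
\end{array}
\]

\section{Semi-global Symplectic Invariants}

Let $G_d$ be the homogeneous part of $G=1-\Omega$ of degree $d$ in $(j_1,a,b)$. The operator $1-\cE$ multiplies terms of degree $d$ by $1-d$. The linear part of $\Sigma$ is known from \eqref{dSigma} and \eqref{linear}. Hence \eqref{Euler} gives
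\begin{equation}\label{series}
 \Sigma=j_1\ln32+\sum_{d\ge2}\frac8{d-1}\,G_d .
\end{equation}

\begin{lem}\label{conv}
The Taylor series of $\Sigma$ converges absolutely exactly on the closure $\overline\cD$ of
\[
 \cD=\{(j_1,a,b)\in\C^3:|j_1|<\rho(|a|,|b|)\}.
\]
On $t\overline\cD$, with $0\le t\le1$, the absolute values of the terms of degree greater than $d\ge1$ add up to at most $8t^{d+1}/d$.
\end{lem}

\begin{proof}
It suffices to consider points $v=(j_1,a,b)$ with $j_1\le0$ and $a,b\ge0$. At such points all terms of $G$ are non-negative, by Lemma~\ref{positive}.

Let $v\in\cD$. The monotonicity of $\rho$ gives $tv\in\cU$ for $0\le t\le1$, so $G(tv)$ is real analytic on $[0,1]$. By Pringsheim's theorem, a power series with non-negative coefficients is singular at the positive point of its circle of convergence. Hence $\sum G_d(v)t^d$ has radius greater than one, and $\sum G_d(v)=1-\Omega(v)<1$. It follows that $\sum G_d(v)\le1$ for $v\in\overline\cD$. With \eqref{series} this proves the convergence and the estimate.

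Suppose that the series converges absolutely at a point outside $\overline\cD$. Scaling this point down, we find $v\in\partial\cD$ such that $tv\in\cD$ for $0\le t<1$, and such that $\Sigma(tv)$ continues analytically past $t=1$. By \eqref{Euler} and \eqref{Sigma}, so do $\Omega(tv)$ and $I_1(tv)$. By \eqref{segment} we have $\rho(0,4)=0$, and $\Omega(tv)$ is singular at $t=1$ when $v=(0,0,4)$. Thus $(a,b)\ne(0,4)$.

Let $t\uparrow1$. Along the ray $j_1+\rho\to0$, so $h-h_0\to0$ by \eqref{bounds}. The limiting cubic is non-positive on $(0,1)$, so $z_2-z_1\to0$. On the other hand $z_2-z_0$ has a positive limit, since otherwise $Q\to-4z^3$, which forces $(a,b)=(0,4)$. By \eqref{Om}, $1/\Omega$ is therefore comparable to $-\ln(z_2-z_1)$. In particular $\Omega\to0$, and analyticity gives $\Omega=O(1-t)$. Consequently $z_2-z_1=O(e^{-c/(1-t)})$ for some $c>0$.

The momentum $p_\theta$ stays bounded and the range of $\theta$ has length $O(\sqrt{z_2-z_1})$. So $I_1(tv)$ vanishes to infinite order at $t=1$. This is impossible, because it is analytic there and positive for $t<1$.
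\end{proof}

\begin{theo}\label{main}
On the whole interior $j_1>-\rho(j_2)$ of the image of the energy-momentum map, the action of the spherical pendulum is
\[
 2\pi I_1=8-2\pi|j_2|+j_2\Arg\hat j-j_1\ln|\hat j|+j_1+S(j_1,j_2)
\]
with a real analytic function $S$. Its Taylor series, the semi-global symplectic invariant, is
\begin{equation}\label{S}
 S=j_1\ln32+\sum_{m+2n\ge2}(-1)^m\,\frac{8(m+1)N_{m+1,n}}{m+2n-1}\Big(\frac{j_1}{32}\Big)^m\Big(\frac{j_2}{32}\Big)^{2n},
\end{equation}
with the positive integers \eqref{Nmn}. This series converges absolutely at $(j_1,j_2)\in\C^2$ if and only if
\[
 |j_1|\le\rho(|j_2|),
\]
where $\rho$ is given by \eqref{rho}. On $t$ times this set, $0\le t\le1$, truncation after degree $d\ge1$ causes an error of at most $8t^{d+1}/d$.
\end{theo}

\begin{proof}
Put $a=b=j_2$. Analyticity follows from Theorem~\ref{theta}, and \eqref{S} follows from \eqref{series} and Theorem~\ref{BNF}. The monomials of $\Sigma$ that merge under this substitution have equal signs. So \eqref{S} converges absolutely if and only if $(j_1,j_2,j_2)\in\overline\cD$, by Lemma~\ref{conv}. As $\rho(j)$ is continuous and strictly decreasing for $j\ge0$, with $\rho(0)>0$, this means $|j_1|\le\rho(|j_2|)$. The error bound is that of Lemma~\ref{conv}.
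\end{proof}

{\bf Remarks:}
1) Up to degree four \eqref{S} agrees with \cite{Dullin}. The next two terms are
\begin{align*}
 &-\frac{j_1(189j_1^4+7560j_1^2j_2^2+4455j_2^4)}{524288}\\
 &+\frac{3689j_1^6+234255j_1^4j_2^2+274275j_1^2j_2^4+33837j_2^6}{41943040}.
\end{align*}
2) The radius of convergence is $8/\pi$ on the $j_1$-axis and approximately $1.99$ on the $j_2$-axis. The expansion at the upper equilibrium therefore gives the action of every torus with $j_1\le0$, down to the lower equilibrium at $(-8/\pi,0)$.
3) Pringsheim's theorem applies to $N$ as well, so the normal form and $S$ have the same open domain of convergence. For the Euler top such a coincidence was found numerically in \cite{PD}.

\section{The Complex Nome}

In this section $a=b=j_2$. By \eqref{dSigma}, Dullin's complex nome is
\[
 \hat q=\hat j\exp(-\partial_1S+\imag\partial_2S)=qe^{\imag\omega},\qquad\omega=\phi+\psi .
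\]
With $l=\hat j/32$ we have $\hat q=l+O(|l|^2)$, so $\hat q$ is a local coordinate. To invert it we have to eliminate $\phi-\psi$. Define
\[
 Z(q,\omega)=\vartheta_2^4+\vartheta_3^4-3\vartheta_2^2\vartheta_3^2\,\frac{\vartheta_1(\omega/2)^2}{\vartheta_4(\omega/2)^2},\qquad
 E_4=\tfrac12(\vartheta_2^8+\vartheta_3^8+\vartheta_4^8),
\]
and write $Z_\omega=\partial Z/\partial\omega$.

\begin{theo}\label{nome}
Near the focus-focus point the inverse of the complex nome is
\[
 j_1=8q\,\frac{\partial\Omega}{\partial q},\qquad j_2=-8\,\frac{\partial\Omega}{\partial\omega},
\]
where
\[
 \Omega=\bigg(\frac{4E_4-Z^2(1+4\sinh^2\chi)^2}3\bigg)^{-1/4},\qquad\sinh3\chi=\frac{\sqrt3\,Z_\omega}{Z^{3/2}},
\]
with $\chi$ real. Both $l$ as a series in $\hat q,\bar{\hat q}$ and $\hat q$ as a series in $l,\bar l$ have integer coefficients.
\end{theo}

\begin{proof}
Equation \eqref{dOm} becomes $8\,\dee\Omega=j_1\,\dee q/q-j_2\,\dee\omega$, which gives the formulas for $j_1$ and $j_2$. It remains to find $\Omega(q,\omega)$.

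The two points in \eqref{points} are $(z,w)=(0,-\imag j_2/2)$ and $(1,\imag j_2/2)$. At these points $e^{-2\Omega t}$ equals $-\xi$ and $-e^{\imag\psi}$. So the sum $t_*$ of their times satisfies $e^{-2\Omega t_*}=\hat q$. The expression of $\wp$ and of its invariant $g_2$ by theta functions gives
\[
 \wp(t_*)=\tfrac13\Omega^2Z,\qquad\wp'(t_*)^2=-\tfrac49\Omega^6Z_\omega^2,\qquad g_2=\tfrac43\Omega^4E_4 .
\]
The line through the two points is $w=\imag j_2(z-1/2)$. It meets the curve again at $z=(j_2^2-2h)/4$. By the addition theorem and \eqref{wp},
\[
 \wp(t_*)=\frac{1+h}3-\frac{j_2^2}4,\qquad\wp'(t_*)^2=-\frac{j_2^2}4\Big(1+h-\frac{j_2^2}2\Big)^2 .
\]
The coefficients of $Q$ give $g_2=1+(1+h)^2/3$. Put $\delta=j_2^2/(4\Omega^2)$. Comparing the two sets of formulas we get $(1+h)/\Omega^2=Z+3\delta$ and
\begin{equation}\label{delta}
 \delta(Z+\delta)^2=\tfrac49Z_\omega^2,\qquad3\Omega^{-4}=4E_4-(Z+3\delta)^2 .
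\end{equation}
For small $q$ we have $Z>0$, and the only non-negative root of the cubic is $\delta=\frac43Z\sinh^2\chi$. This proves the formula for $\Omega$.

For the integrality put $q_1=\hat q$ and $q_2=\bar{\hat q}$, so that $q^2=q_1q_2$. Let $\mathfrak m$ be the ideal $(q_1,q_2)$ of $\Z[[q_1,q_2]]$. The Fourier series of $\wp$ gives $Z=1+12X$ and $Z_\omega=12\imag Y$, where
\[
 X=\sum_{n\ge1}\frac{n(q_1^n+q_2^n-2q^{2n})}{1-q^{2n}},\qquad Y=\sum_{n\ge1}\frac{n^2(q_1^n-q_2^n)}{1-q^{2n}}
\]
lie in $\mathfrak m$. Also $E_4=1+240\sum n^3q^{2n}/(1-q^{2n})$. Iteration of $\delta=-64Y^2(1+12X+\delta)^{-2}$ shows that $\delta\in64\mathfrak m^2$. With $\kappa=X+\delta/4$, the second equation in \eqref{delta} reads
\[
 \Omega=(1-8f)^{-1/4},\qquad f=\kappa+6\kappa^2-\tfrac16(E_4-1)\in q_1+q_2+\mathfrak m^2 .
\]
The coefficient of $f^n$ in $\Omega$ is $(-8)^n\binom{-1/4}n=2^n\cdot1\cdot5\cdots(4n-3)/n!$. It is $p$-integral for odd primes $p$, because $-1/4$ is a $p$-adic integer. For $n\ge1$ it is even, because $2^n$ does not divide $n!$. Thus $\Omega\in1+2(q_1+q_2)+2\mathfrak m^2$, and
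\[
 l=\tfrac12q_1\frac{\partial\Omega}{\partial q_1}\in q_1(1+\mathfrak m),\qquad
 \bar l=\tfrac12q_2\frac{\partial\Omega}{\partial q_2}\in q_2(1+\mathfrak m).
\]
A formal map with integer coefficients whose linear part is the identity has an inverse with integer coefficients.
\end{proof}

{\bf Remarks:}
1) The expansion starts with $l=q_1(1-6q_1+12q_2+\dots)$, in agreement with \cite{Dullin}. For $\omega=0$ we get $\chi=0$ and $\Omega=\vartheta_4^{-2}$, the formula of \cite{GG,Dullin} for the planar pendulum.
2) By \eqref{S}, the terms of degree $d\ge2$ of $S$ have denominators dividing $d-1$ after scaling by $32$. Such denominators do occur. For $j_2=0$ we have $\partial_1S=\ln32-\ln U$, with $U=\hat q/l=1-6l+\dots\in\Z[[l]]$. Let $p\ge5$ be prime. In $[l^p]\ln U=\sum_{r\le p}(-1)^{r-1}[l^p](U-1)^r/r$ all terms are $p$-integral except the last, which is $(-6)^p/p$. So $p$ divides the denominator of the coefficient of $j_1^{p+1}$ in $S$, and no rational rescaling makes the non-linear coefficients of $S$ integers.

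\medskip
For the planar pendulum the inverse of the nome is rational in theta functions and their derivatives. For the spherical pendulum there is no such formula, even if square roots are allowed. The cubic in the following proof is the classical covering of degree three attached to Lam\'e's equation with $n=2$, the equation by which Hermite solved the spherical pendulum \cite{Hermite}.

\begin{theo}\label{cubic}
Fix a small $q>0$. As a function of $\omega$, the momentum $j_2$ cannot be obtained from functions meromorphic on $\C$ by rational operations and square roots.
\end{theo}

\begin{proof}
The function $Z$ is an even elliptic function of order two. It satisfies the Weierstrass equation $3Z_\omega^2=-Z^3+3E_4Z-2E_6$, where $E_6=1-504q^2-\dots$ is the Eisenstein series of weight six and $E_4^3\ne E_6^2$. For $\eta=Z+3\delta$ the equations \eqref{delta} become
\begin{equation}\label{eta}
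 \eta^3+3Z(\eta^2-4E_4)+8E_6=0,\qquad3j_2^4(4E_4-\eta^2)=16(\eta-Z)^2 .
\end{equation}
We claim that the cubic has no root meromorphic on $\C$.

An even elliptic root would be a rational function of $Z$. This is impossible, since the cubic expresses $Z$ as a rational function of $\eta$ of degree three. Any other meromorphic root yields a second one, by reflection or by translation through a period. The cubic would then split, and its discriminant $1296Z_\omega^2(2E_6-3E_4Z)$ would be a square. But where $Z=2E_6/(3E_4)$ we have $3Z_\omega^2=-Z^3\ne0$, so the discriminant has simple zeros. This proves the claim.

Hence $\eta$ has degree three over the field of meromorphic functions, and lies in no tower of quadratic extensions of it. The second equation in \eqref{eta} is quadratic in $\eta$, with leading coefficient $16+3j_2^4\ne0$. So $j_2$ lies in no such tower either.
\end{proof}

\section{The Lagrange Top}

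Reduce the Lagrange top by the rotation about its figure axis, at spin $\gamma$. If $L_z$ is the vertical angular momentum, the effective potential is $(L_z-\gamma\cos\theta)^2/(2\sin^2\theta)+\cos\theta$. Up to a constant this is $V$ in \eqref{Ham}, with $a=j_2=L_z-\gamma$ and $b=j_2+2\gamma$. The upright position is a simple focus-focus point for $|\gamma|<2$, see \cite{CB}. Changing the signs of both $\gamma$ and $j_2$ preserves $V$, so we take $\gamma>0$. As before, Eliasson's first function is taken to increase with $h$.

\begin{theo}\label{top}
For $0<\gamma<2$ the semi-global symplectic invariant of the Lagrange top is the Taylor series of
\begin{align*}
 &\Sigma(j_1,j_2,j_2+2\gamma)-\Sigma(0,0,2\gamma)\\
 &\qquad=j_1\ln\big(4(4-\gamma^2)^{3/2}\big)+2j_2\arcsin\frac\gamma2+\dots,
\end{align*}
with $\Sigma$ as in Theorem~\ref{theta}. For $m+n\ge2$ the coefficient of $j_1^mj_2^n$ is non-zero and has the sign $(-1)^m$. The series converges absolutely if and only if $|j_1|\le\rho(|j_2|,|j_2|+2\gamma)$.
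\end{theo}

\begin{proof}
We first check that Eliasson's function $g(j_1,j_2)$ has the Taylor series $j_1$. It is smooth, with $g(0)=0$ and $\partial_1g(0)>0$. The expression \eqref{VN} is smooth when formed with $g$, by \cite{VN}. It is also smooth when formed with $j_1$, by Theorem~\ref{theta}. Differentiating the difference in $j_1$, we see that
\[
 \partial_1g\,\ln(g^2+j_2^2)-\ln(j_1^2+j_2^2)
\]
is smooth. On a ray from the origin with parameter $t$, it equals $2(\partial_1g-1)\ln t$ plus a smooth function. So $\partial_1g-1$ is flat at the origin, and $g=j_1+g_0(j_2)$ as a formal series. It also follows that $(g^2+j_2^2)/(j_1^2+j_2^2)$ is smooth. Substituting $j_1=\pm\imag j_2$ in the Taylor series of the numerator gives $g_0(g_0\pm2\imag j_2)=0$ for both signs, so $g_0=0$.

The formula for the invariant now follows from \eqref{Sigma}, because near the origin $\pi|a|+\pi|b|$ equals $2\pi\gamma$ or $2\pi\gamma+2\pi j_2$. The linear terms come from \eqref{dSigma} and \eqref{linear}. The point $(0,0,2\gamma)$ lies in $\cD$ by \eqref{segment}. So the Taylor series is obtained by putting $a=j_2$ and $b=j_2+2\gamma$ in \eqref{series} and expanding. Since $\gamma>0$, no cancellation occurs among the terms coming from $G$. The signs follow from Lemma~\ref{positive}, and the set of convergence from Lemmas~\ref{range} and~\ref{conv}.
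\end{proof}

\section{The Pendulum}\label{pendulum}

For $j_2=0$ the equation $y=x+\Phi$ becomes
\[
 y=\sum_{n\ge0}\frac1{n+1}\binom{2n}n^2x^{n+1}.
\]
This series occurs in the enumeration of planar maps. Bousquet-M\'elou and Elvey Price \cite[Theorem 1.2]{BE} proved that its inverse is $x=y-2y^2-4\sum_{n\ge1}e_ny^{n+2}$, where $e_n=1,5,33,\dots$ is the number of rooted planar Eulerian orientations with $n$ edges. They also showed that $e_n\sim(4\pi)^{n+2}/(16n^2\ln^2n)$, and that the generating function of the $e_n$ satisfies no linear differential equation with polynomial coefficients. Together with \eqref{S} this gives, for $m\ge2$,
\[
 [j_1^m]\,S(j_1,0)=(-1)^m\,\frac{m+1}{m-1}\,\frac{e_{m-1}}{32^{m-1}}\sim\frac{8\pi}{m^2\ln^2m}\Big(-\frac\pi8\Big)^m .
\]
In particular these coefficients satisfy no linear recurrence with polynomial coefficients. So the sum \eqref{Nmn} cannot be replaced by a single quotient of factorials such as $c_{m,n}$. We do not know whether the integers $N_{m,n}$ with $n\ge1$ also count planar maps.

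\begin{thebibliography}{99}

\bibitem{ADH1}
J.~Alonso, H.~R. Dullin, and S.~Hohloch.
Taylor series and twisting-index invariants of coupled spin-oscillators.
{\em J. Geom. Phys.}, 140:131--151, 2019.

\bibitem{ADH2}
J.~Alonso, H.~R. Dullin, and S.~Hohloch.
Symplectic classification of coupled angular momenta.
{\em Nonlinearity}, 33:417--468, 2020.

\bibitem{BC}
M.~Bousquet-M\'elou and J.~Courtiel.
Spanning forests in regular planar maps.
{\em J. Combin. Theory Ser. A}, 135:1--59, 2015.

\bibitem{BE}
M.~Bousquet-M\'elou and A.~Elvey Price.
The generating function of planar Eulerian orientations.
{\em J. Combin. Theory Ser. A}, 172:105183, 2020.

\bibitem{Christov}
O.~Christov.
Semi-global symplectic invariant of the champagne bottle.
arXiv:2605.21985, 2026.

\bibitem{CB}
R.~H. Cushman and L.~M. Bates.
{\em Global Aspects of Classical Integrable Systems}.
Birkh\"auser, Basel, 1997.

\bibitem{Dullin}
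H.~R. Dullin.
Semi-global symplectic invariants of the spherical pendulum.
{\em J. Differential Equations}, 254:2942--2963, 2013. Theorem numbers refer to arXiv:1108.4962.

\bibitem{GG}
P.~L. Garrido and G.~Gallavotti.
Pendulum integration and elliptic functions.
arXiv:0812.2402, 2008.

\bibitem{Hermite}
C.~Hermite.
{\em Sur quelques applications des fonctions elliptiques}.
Gauthier-Villars, Paris, 1885.

\bibitem{LP}
Y.~Le Floch and \'A.~Pelayo.
Symplectic geometry and spectral properties of classical and quantum coupled angular momenta.
{\em J. Nonlinear Sci.}, 29:655--708, 2019.

\bibitem{Matone}
M.~Matone.
Instantons and recursion relations in $N=2$ SUSY gauge theory.
{\em Phys. Lett. B}, 357:342--348, 1995.

\bibitem{PD}
G.~Papadopoulos and H.~R. Dullin.
Semi-global symplectic invariants of the Euler top.
{\em J. Geom. Mech.}, 5:215--232, 2013.

\bibitem{PV}
\'A.~Pelayo and S.~V\~u Ng\d{o}c.
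Hamiltonian dynamics and spectral theory for spin-oscillators.
{\em Comm. Math. Phys.}, 309:123--154, 2012.

\bibitem{VN}
S.~V\~u Ng\d{o}c.
On semi-global invariants for focus-focus singularities.
{\em Topology}, 42:365--380, 2003.

\bibitem{WW}
E.~T. Whittaker and G.~N. Watson.
{\em A Course of Modern Analysis}, chapters XX--XXII.
Cambridge University Press, 4th edition, 1927.

\end{thebibliography}

\end{document}
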